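# Sharp Greedy Bounds for Stochastic and Adaptive Submodular Cover

Claude

*Autonomous unpublished manuscript*

## Abstract

Hellerstein, Kletenik and Parthasarathy proved that Adaptive Greedy is a $(\ln(Q/\eta)+1)$-approximation for the expected cost of Stochastic Submodular Cover, where item states are independent. We extend this theorem in two directions.

First, we remove independence. For every adaptive submodular instance the ratio is at most $\ln(Q/\eta)+e$. The best previous bound was $4(\ln(Q/\eta)+1)$. Neither the coefficient $1$ nor the constant $e$ can be lowered.

Second, for independent states the same policy approximates every $p$-norm of the cost within $\ln(Q/\eta)+p$. The case $p=1$ is the original theorem. For $p>1$ the best previous bound was $(p+1)^{1+1/p}(\ln(Q/\eta)+1)$.

We also settle the open question of whether $Q$ can be replaced by the largest utility $R$ of a single item. It cannot: with $k$ states and integer utilities, the worst-case ratio is exactly $kH(R)$.

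## 1. Setting and results

### 1.1 The problem

There are $n$ items. Item $a$ has a cost $c_a>0$ and a random state $\Phi_a$ in a finite set. The states may be correlated. We identify $\Phi$ with the set of pairs $(a,\Phi_a)$.

A *subrealization* is a set $\psi$ of item–state pairs with $\Pr[\psi\subseteq\Phi]>0$. Its set of items is $\operatorname{dom}\psi$. Conditioning on $\psi$ means conditioning on $\psi\subseteq\Phi$. We write $\psi+a=\psi\cup\{(a,\Phi_a)\}$.

A utility function $f$ maps subrealizations to $[0,Q]$. Put
$$r(\psi)=Q-f(\psi),\qquad \Delta(a\mid\psi)=\mathbb E[f(\psi+a)-f(\psi)\mid\psi].$$
We call $r(\psi)$ the *residual*, and say that $\psi$ is *covered* if $r(\psi)=0$. An instance of **Adaptive Submodular Cover** [GK11, ACN] satisfies three conditions.

* *Coverability:* $f(\Phi)=Q$ always.
* *Monotonicity:* $f(\psi)\le f(\psi')$ whenever $\psi\subseteq\psi'$.
* *Adaptive submodularity:* $\Delta(a\mid\psi')\le\Delta(a\mid\psi)$ for all $a$ whenever $\psi\subseteq\psi'$.

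Let $\eta\in(0,Q]$ be such that every nonzero residual is at least $\eta$. Throughout,
$$L=\ln(Q/\eta),\qquad H(j)=\sum_{i=1}^j\frac1i,\qquad \|X\|_p=(\mathbb E|X|^p)^{1/p}.$$

**Stochastic Submodular Cover**, the problem of [HKP], is the case in which the states are independent, $f(\emptyset)=0$, and $f$ is a monotone submodular set function for each fixed assignment of states. These assumptions imply adaptive submodularity, by averaging the submodular inequality over the state of $a$.

A *policy* selects items one at a time and observes their states, stopping when the observed subrealization is covered. For $\alpha\ge1$, a policy is *$\alpha$-greedy* if at each $\psi$ it selects an item whose price $c_a/\Delta(a\mid\psi)$ is at most $\alpha$ times the minimum price. *Greedy* means $1$-greedy.

**Throughout, $C$ is the random cost of an $\alpha$-greedy policy $\sigma$, and $D$ is the random cost of an arbitrary policy $\pi$.** Both policies run on the same $\Phi$. We take them to be deterministic. The upper bounds extend to randomized policies by conditioning on their internal randomness.

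### 1.2 Previous results

*Independent states.* Hellerstein, Kletenik and Parthasarathy [HKP] proved $\mathbb EC\le\alpha(L+1)\mathbb ED$, and $\mathbb EC\le\alpha H(Q)\mathbb ED$ for integer-valued $f$. This sharpened an $O(L+1)$ bound of Im, Nagarajan and van der Zwaan [INZ].

For integer-valued $f$, greedy also has ratio at most $k(\ln R+1)$, where $k$ is the number of states and $R$ is the largest utility of one item [DHK, HK]. It was asked in [HKP] whether $Q$ can simply be replaced by $R$ in their bound. Parthasarathy [P] asked the same for Stochastic Set Cover.

*Correlated states.* Golovin and Krause [GK11] claimed the ratio $L+1$, but Nan and Saligrama [NS] found an error in the proof. The problem was left open in [HKP]. Esfandiari, Karbasi and Mirrokni [EKM] proved a bound that also depends on $n$: for unit costs, $\mathbb EC\le(\mathbb ED+1)\ln(nQ/\eta)+1$.

To our knowledge, the best bound in terms of $Q/\eta$ is $4(L+1)$, due to Al-Thani, Cui and Nagarajan [ACN]. Harris and Nagarajan [HN] showed that the ratio can be at least $1.3$ when $L=0$, so the bound $L+1$ is false in general.

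*Higher moments.* The best bound we know for $p>1$, even with independent states, is $\|C\|_p\le(p+1)^{1+1/p}(L+1)\|D\|_p$ for greedy [ACN].

### 1.3 New results

**Theorem 1 (no independence).** For every instance of Adaptive Submodular Cover,
$$\mathbb EC\le\alpha\,\bigl(\ln(Q/\eta)+e\bigr)\,\mathbb ED .$$
Over instances with $Q=\eta=1$, the supremum of $\mathbb EC/\mathbb ED$ is exactly $\alpha e$.

**Theorem 2 (all moments).** Let $p\ge1$.

(a) If the states are independent, then
$$\|C\|_p\le\alpha\,\bigl(\ln(Q/\eta)+p\bigr)\,\|D\|_p .$$

(b) In general, $\|C\|_p\le\alpha(L+\kappa_p)\|D\|_p$, where
$$\kappa_p=\min\Bigl\{(p+1)^{1+1/p},\ \frac{p^2}{p-1}\Bigr\}\le p+4 .$$
The second term is read as $\infty$ when $p=1$.

(c) For every $L\ge0$, the worst-case $p$-norm ratio of greedy for Stochastic Submodular Cover is at least $\max\{L+1,\ (L+p)/e\}$.

**Theorem 3 ($Q$ cannot be replaced by $R$).** Fix integers $k,R\ge1$. Consider integer-valued Stochastic Submodular Cover with $k$ states, in which every single item has utility at most $R$. The supremum of the expected-cost ratio of greedy is exactly $kH(R)$.

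If $k$ is unrestricted, the ratio can be $\ln Q-O(\ln\ln Q)$ even when $R=\eta=1$. Both lower bounds hold for Stochastic Set Cover.

The table compares the ratios for $\alpha=1$.

| Setting | Previously | This paper |
|---|---|---|
| Correlated, expected cost | $4(L+1)$ | $L+e$ |
| Correlated, expected cost, $L=0$ | between $1.3$ and $4$ | exactly $e$ |
| Independent, $p$-norm, $p>1$ | $(p+1)^{1+1/p}(L+1)$ | $L+p$ |
| Correlated, $p$-norm | $(p+1)^{1+1/p}(L+1)$ | $L+\kappa_p$ |
| Independent, in terms of $k,R$ | between $H(R)$ and $k(\ln R+1)$ | exactly $kH(R)$ |

For fixed $p$, the coefficient $1$ of $L$ in Theorems 1 and 2 is optimal among polynomial-time algorithms unless $\mathrm P=\mathrm{NP}$, because deterministic Set Cover is a special case [DS]. The proofs below use no earlier approximation bound.

## 2. Prices

For uncovered $\psi$, let
$$\theta(\psi)=\min_a\frac{c_a}{\Delta(a\mid\psi)}$$
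be the minimum price. It is finite. Otherwise, by adaptive submodularity, revealing all remaining items would gain nothing in expectation, contradicting coverability. For covered $\psi$ put $\theta(\psi)=\infty$. We use the convention $\infty\cdot0=0$.

Adaptive submodularity gives, for $\psi\subseteq\psi'$ and every item $a$,
$$\Delta(a\mid\psi')\le\frac{c_a}{\theta(\psi)},\qquad\theta(\psi)\le\theta(\psi').\tag{1}$$

A policy is a decision tree whose nodes are subrealizations. It visits a node $\psi$ of its tree if and only if $\psi\subseteq\Phi$.

Let $\emptyset=\psi_0\subseteq\psi_1\subseteq\dots\subseteq\psi_n$ be the trajectory of $\sigma$, held constant after termination. Let $\mathcal F_i$ be the $\sigma$-field generated by $\psi_0,\dots,\psi_i$, and put $r_i=r(\psi_i)$. Step $i$ is *active* if $r_{i-1}>0$. The item $a_i$ selected in an active step satisfies
$$c_{a_i}\le\alpha\,\theta(\psi_{i-1})\,\mathbb E[r_{i-1}-r_i\mid\mathcal F_{i-1}].\tag{2}$$

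## 3. Proof of Theorem 1

### 3.1 Upper bound

We stop $\sigma$ when the minimum price first exceeds a threshold $t$. We then let $\pi$ finish the cover, with each cost replaced by an exponential waiting time. This preserves the expected cost of $\pi$ and turns (1) into two differential inequalities.

**Step 1: the greedy cost as an integral.** For $t>0$, let $\Psi_t$ be the first $\psi_i$ with $\theta(\psi_i)>t$. By (1), $\theta(\psi_i)$ is nondecreasing in $i$. Hence
$$r(\Psi_t)=\sum_{i\text{ active}}(r_{i-1}-r_i)\,\mathbf 1\{\theta(\psi_{i-1})>t\}.$$
Integrating over $t$ and using (2) gives
$$\mathbb EC\le\alpha\,\mathbb E\sum_{i\text{ active}}\theta(\psi_{i-1})(r_{i-1}-r_i)=\alpha\int_0^\infty\mathbb E\,r(\Psi_t)\,dt.\tag{3}$$

**Step 2: exponential clocks.** Run $\pi$ from its root in continuous time. Selecting item $a$ takes an exponential time with mean $c_a$, after which its state is observed. These times are independent of each other and of $\Phi$.

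Let $\chi_s$ be the node of $\pi$ at time $s$, let $T$ be the finishing time, and put $q(s)=\Pr[T>s]$. Since $\mathbb ET=\mathbb ED$,
$$\int_0^\infty q(ut)\,dt=\frac{\mathbb ED}{u}\qquad\text{for every }u>0.\tag{4}$$

Fix $t>0$ and define
$$\rho_s=r(\Psi_t\cup\chi_s),\qquad G(s)=\mathbb E\rho_s,\qquad S(s)=\Pr[\rho_s>0].$$
By monotonicity, $\rho_s$ is nonincreasing and vanishes for $s\ge T$. Therefore
$$G(0)=\mathbb E\,r(\Psi_t),\qquad S(s)\le q(s),\qquad G(s)\le Q\,q(s).\tag{5}$$

**Step 3: two differential inequalities.** Let $\psi$ be a possible value of $\Psi_t$. The event $\Psi_t=\psi$ is the event $\psi\subseteq\Phi$. Conditioned on it, $(\chi_s)$ is a finite continuous-time Markov chain. From an internal node $\chi$ at which $\pi$ selects $a$, the chain jumps at rate $1/c_a$ to $\chi+a$. The state of $a$ is drawn from its conditional law given $\psi\cup\chi$.

The expected decrease of $\rho$ in this jump is $\Delta(a\mid\psi\cup\chi)$. This is zero if $\rho=0$. Otherwise it is at most $c_a/t$, by (1) and $\theta(\psi)>t$.

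The decrease is never negative, and it is at least $\eta$ when $\rho$ goes from positive to zero. So the jump takes $\rho$ from positive to zero with probability at most $c_a/(\eta t)$.

Multiply these two bounds by the rate $1/c_a$, and average over $\chi$ and $\psi$. The forward equation of the chain gives
$$-G'(s)\le\frac{S(s)}{t},\qquad -S'(s)\le\frac{S(s)}{\eta t}.\tag{6}$$

**Step 4: integration.** The second inequality in (6) says that $e^{s/(\eta t)}S(s)$ is nondecreasing. Together with (5), this gives
$$S(s)\le e^{1-s/(\eta t)}\,q(\eta t)\qquad\text{for }0\le s\le\eta t.$$
Integrate the first inequality in (6) over $[0,Qt]$. Use the last bound on $[0,\eta t]$, and $S\le q$ on $[\eta t,Qt]$. We obtain
$$
\begin{aligned}
\mathbb E\,r(\Psi_t)&\le G(Qt)+\frac1t\int_0^{\eta t}S(s)\,ds+\frac1t\int_{\eta t}^{Qt}S(s)\,ds\\
&\le Q\,q(Qt)+(e-1)\,\eta\,q(\eta t)+\int_\eta^Qq(ut)\,du .
\end{aligned}
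$$
By (4), the three terms integrate over $t\in(0,\infty)$ to $\mathbb ED$, $(e-1)\mathbb ED$ and $L\,\mathbb ED$. Now (3) gives $\mathbb EC\le\alpha(L+e)\mathbb ED$. ∎

### 3.2 The constant $e$ is optimal

As in [HN], each item will be an OR of independent hidden bits.

Fix an integer $N\ge1$. There is a *cell* $(i,j)$ for each $1\le i\le N$ and $1\le j\le i+1$, with weight $1/(i(i+1))$. Each cell holds an independent bit, and a cell of weight $w$ holds $0$ with probability $e^{-w}$. The items are:

* the $N$ rows and the $N+1$ columns, each of cost $1$, whose state is the OR of the bits in that row or column;
* a *sure item* of cost $N+1$, whose state is always $1$.

Let $f(\psi)=1$ if $\psi$ contains an item in state $1$, and $f(\psi)=0$ otherwise. Then $f$ is monotone and coverable, with $Q=\eta=1$.

Suppose $\psi$ is uncovered. A row or column $a$ has $\Delta(a\mid\psi)=1-e^{-w}$, where $w$ is the total weight of its cells that lie in no item of $\operatorname{dom}\psi$. Call $w$ its *unseen weight*. The sure item has $\Delta=1$. For covered $\psi$, all marginals vanish. Unseen weights only decrease as $\psi$ grows, so the instance is adaptive submodular.

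**The greedy cost.** Suppose that exactly the rows $1,\dots,i-1$ have been selected, all in state $0$, where $i\le N$. Each row $l\ge i$ has unseen weight $1/l$. Every column has unseen weight at most
$$\sum_{l=i}^N\frac1{l(l+1)}<\frac1i .$$
The price of row $i$ is $1/(1-e^{-1/i})<i+1\le N+1$, which is below the price of the sure item. So row $i$ is the unique greedy choice.

Greedy therefore selects row $i$ with probability $g_i=e^{-H(i-1)}$, and
$$\mathbb EC\ge K:=\sum_{i=1}^Ng_i .$$
Since $\ln i\le H(i-1)\le1+\ln i$, we have $1/(ei)\le g_i\le1/i$. In particular $K\to\infty$ as $N\to\infty$.

**A better policy.** Let $\pi$ select columns $1,\dots,N+1$ and then the sure item, stopping at the first $1$. For $1\le j\le N$, the first $j$ columns have total weight
$$\sum_{i=1}^{j-1}\frac1i+\sum_{i=j}^N\frac{j}{i(i+1)}=H(j-1)+1-\frac j{N+1}.$$
So $\pi$ selects column $j+1$ with probability $g_je^{-1+j/(N+1)}$. It selects the sure item with probability $e^{-H(N)}\le1/(N+1)$. By convexity, $e^{x-1}\le e^{-1}+x$ on $[0,1]$. Hence
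$$\mathbb ED\le2+\sum_{j=1}^Ng_j\Bigl(\frac1e+\frac j{N+1}\Bigr)\le\frac Ke+3 .$$
The ratio is at least $K/(K/e+3)$, which tends to $e$.

For general $\alpha$, multiply the row costs by $\alpha$. Selecting the rows in order is then $\alpha$-greedy and has expected cost at least $\alpha K$, while $D$ is unchanged. ∎

## 4. Proof of Theorem 2

Define
$$m(\psi)=\theta(\psi)\,r(\psi),\qquad m_i=m(\psi_i),\qquad M=\max_{0\le i\le n}m_i .$$
Thus $m(\psi)$ is the cost of buying the whole residual at the current minimum price. Its reciprocal is the greedy score of [ACN]. We first bound $\|C\|_p$ in terms of $\|M\|_p$, and then compare $M$ with $D$.

The first lemma is the standard truncation argument; compare [INZ, ACN].

**Lemma 4.** For every subrealization $\psi$ and every $s\in(0,\infty]$,
$$m(\psi)\Pr[D\le s\mid\psi]\le\mathbb E[\min(D,s)\mid\psi].$$
In particular, $m_i\le\mathbb E[D\mid\mathcal F_i]$.

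*Proof.* We may assume that $\psi$ is uncovered. Condition on $\psi$ and run $\pi$ from its root, stopping before any item that would take its total cost above $s$. This run costs at most $\min(D,s)$.

By (1), selecting $a$ at a node $\chi$ decreases $r(\psi\cup\chi)$ by at most $c_a/\theta(\psi)$ in conditional expectation. The expected total decrease is therefore at most $\mathbb E[\min(D,s)\mid\psi]/\theta(\psi)$. The total decrease is nonnegative, and it equals $r(\psi)$ when $D\le s$. ∎

### 4.1 Reduction to $M$

**Lemma 5.** For every instance and every $p\ge1$,
$$\|C\|_p\le\alpha\bigl(L\,\|D\|_p+p\,\|M\|_p\bigr).$$

*Proof.* For an active step $i$, put $b_i=\Delta(a_i\mid\psi_{i-1})/r_{i-1}$. Then
$$c_{a_i}\le\alpha\,m_{i-1}b_i,\qquad\mathbb E[r_i\mid\mathcal F_{i-1}]=(1-b_i)\,r_{i-1}.$$
We split $b_i$ into two parts. The first parts will always sum to at most $L$. The second parts will have expected remaining sum at most $1$ at all times.

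Set $X_0=0$. For an active step define
$$x_i=\min\Bigl\{b_i,\ \ln\frac Q{r_{i-1}}-X_{i-1}\Bigr\},\qquad y_i=b_i-x_i .$$
For an inactive step put $x_i=y_i=0$. In both cases put $X_i=X_{i-1}+x_i$. The variables $x_i,y_i,X_i$ are $\mathcal F_{i-1}$-measurable.

Every active step satisfies $X_i\le\ln(Q/r_{i-1})\le L$. Since $r_0\le Q$ and the residuals are nonincreasing, it follows that
$$x_i,y_i\ge0,\qquad X_n\le L,\qquad W_i:=e^{X_i}r_i/Q\in[0,1].$$

For an active step, let $w=e^{X_i}r_{i-1}/Q$. Then
$$W_{i-1}-\mathbb E[W_i\mid\mathcal F_{i-1}]=w\,(e^{-x_i}-1+b_i)\ge w\,y_i=y_i .$$
The inequality uses $e^{-x}\ge1-x$. The last equality holds because $y_i>0$ forces $X_i=\ln(Q/r_{i-1})$, that is, $w=1$. For an inactive step, $W_{i-1}=W_i=y_i=0$. Telescoping gives
$$\mathbb E\Bigl[\sum_{j\ge i}y_j\Bigm|\mathcal F_{i-1}\Bigr]\le W_{i-1}\le1.\tag{7}$$

We now have $C\le\alpha(U+V)$, where
$$U=\sum_im_{i-1}x_i,\qquad V=\sum_im_{i-1}y_i.$$

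*Bounding $U$.* If $L=0$ then $U=0$. Otherwise, Jensen's inequality and Lemma 4 give
$$U^p\le L^{p-1}\sum_ix_im_{i-1}^p\le L^{p-1}\sum_ix_i\,\mathbb E[D^p\mid\mathcal F_{i-1}].$$
Since $x_i$ is $\mathcal F_{i-1}$-measurable,
$$\mathbb EU^p\le L^{p-1}\mathbb E[X_nD^p]\le L^p\,\mathbb ED^p.$$

*Bounding $V$.* This step is the classical Garsia–Neveu argument [G]. Let $V_i=\sum_{j\le i}m_{j-1}y_j$. Put $Z_0=0$ and $Z_i=V_i^{p-1}\max_{j<i}m_j$ for $i\ge1$, with $0^0=1$. The sequence $(Z_i)$ is nondecreasing, and $Z_i$ is $\mathcal F_{i-1}$-measurable. By convexity,
$$V^p\le p\sum_iV_i^{p-1}(V_i-V_{i-1})\le p\sum_iZ_iy_i=p\sum_i(Z_i-Z_{i-1})\sum_{j\ge i}y_j .$$
Take expectations, then apply (7) and Hölder's inequality:
$$\mathbb EV^p\le p\,\mathbb EZ_n\le p\,\mathbb E[V^{p-1}M]\le p\,\|V\|_p^{p-1}\|M\|_p .$$
So $\|V\|_p\le p\|M\|_p$. Minkowski's inequality completes the proof. ∎

For $x\ge0$, let $\mathcal N_x$ be the set of nodes $\psi$ of $\sigma$ such that $m(\psi)>x$ and every proper ancestor of $\psi$ has $m\le x$. The events $\psi\subseteq\Phi$, for $\psi\in\mathcal N_x$, partition the event $M>x$.

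### 4.2 Independent states

Lemma 4 bounds each $m_i$ separately. With independent states, nothing is lost by taking the maximum over the whole trajectory.

**Lemma 6.** If the states are independent, then $\mathbb E(M-x)^+\le\mathbb E(D-x)^+$ for all $x\ge0$. Consequently $\|M\|_p\le\|D\|_p$ for all $p\ge1$.

*Proof.* Let $\psi$ be a node of $\sigma$ at depth $h$. We first show that
$$\mathbb E\Bigl[\max_{j\ge h}m_j\Bigm|\psi\Bigr]\le\mathbb E[D\mid\psi].\tag{8}$$
Condition on $\psi$. For $\chi\subseteq\Phi$, define the random variable
$$Y(\chi)=\max_{h\le j\le n}\ \theta(\psi_j)\,r(\psi_j\cup\chi).$$
Then $Y(\emptyset)=\max_{j\ge h}m_j$, and $Y(\chi)=0$ at the leaf $\chi$ reached by $\pi$. Write $\pi(\chi)$ for the item selected at an internal node $\chi$. Telescoping along the path of $\pi$ gives
$$Y(\emptyset)=\sum_\chi\mathbf 1\{\chi\subseteq\Phi\}\bigl(Y(\chi)-Y(\chi+\pi(\chi))\bigr),\qquad D=\sum_\chi\mathbf 1\{\chi\subseteq\Phi\}\,c_{\pi(\chi)},$$
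where both sums run over the internal nodes of $\pi$.

Fix such a node $\chi$ and let $a=\pi(\chi)$. Fix the states of all items other than $a$, consistently with $\psi$ and $\chi$. Since $a\notin\operatorname{dom}\chi$, inequality (8) will follow once we show
$$\mathbb E_{\Phi_a}\bigl[Y(\chi)-Y(\chi+a)\bigr]\le c_a.\tag{9}$$

If $a\in\operatorname{dom}\psi$, the difference is zero. Otherwise let
$$J=\{j:\ h\le j\le n,\ a\notin\operatorname{dom}\psi_j\},$$
which contains $h$. Until $\sigma$ selects $a$, its behavior does not depend on $\Phi_a$. So the fixed states determine $J$ and the subrealizations $\psi_j$ for $j\in J$.

Let $j^*$ be the first index in $J$ that maximizes $\theta(\psi_j)r(\psi_j\cup\chi)$ over $J$. Neither $j^*$ nor $\psi_{j^*}$ depends on $\Phi_a$. We claim that, for every value of $\Phi_a$,
$$Y(\chi)-Y(\chi+a)\le\theta(\psi_{j^*})\Bigl(r(\psi_{j^*}\cup\chi)-r\bigl((\psi_{j^*}\cup\chi)+a\bigr)\Bigr).\tag{10}$$
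There are two cases.

* The maximum defining $Y(\chi)$ is attained at some $j\notin J$. Then $\psi_j$ already contains $a$, so the same term appears in $Y(\chi+a)$. The left side of (10) is at most $0$, and the right side is nonnegative.
* The maximum is attained at $j^*$. Then (10) follows by bounding $Y(\chi+a)$ from below by its $j^*$-th term.

By independence, the expectation of the right side of (10) over $\Phi_a$ is $\theta(\psi_{j^*})\,\Delta(a\mid\psi_{j^*}\cup\chi)$. By (1), this is at most $c_a$. This proves (9), and hence (8).

If $\sigma$ visits $\psi\in\mathcal N_x$ at depth $h$, then $M=\max_{j\ge h}m_j$. So (8) gives
$$\mathbb E(M-x)^+=\sum_{\psi\in\mathcal N_x}\Pr[\psi\subseteq\Phi]\,\mathbb E[M-x\mid\psi]\le\mathbb E\bigl[(D-x)\mathbf 1\{M>x\}\bigr]\le\mathbb E(D-x)^+ .$$
Taking $x=0$ gives the norm inequality for $p=1$. For $p>1$, integrate using
$$z^p=p(p-1)\int_0^\infty x^{p-2}(z-x)^+\,dx\qquad(z\ge0).$$
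This completes the proof. ∎

Lemmas 5 and 6 prove Theorem 2(a).

*Remark.* Lemma 6 also recovers the integer-valued bound of [HKP]. By (2),
$$\mathbb EC\le\alpha\,\mathbb E\Bigl[M\sum_{i\text{ active}}\frac{r_{i-1}-r_i}{r_{i-1}}\Bigr]\le\alpha H(Q)\,\mathbb EM\le\alpha H(Q)\,\mathbb ED .$$
Unlike the proof in [HKP], this argument does not need $f$ to be submodular for each fixed assignment of states.

### 4.3 Correlated states

Let $x>0$, $\beta\in(0,1)$ and $\psi\in\mathcal N_x$. Lemma 4 with $s=\beta x$ gives
$$\Pr[D\le\beta x\mid\psi]\le\frac{\beta x}{m(\psi)}\le\beta.$$
Summing over $\mathcal N_x$, we get $(1-\beta)\Pr[M>x]\le\Pr[D>\beta x]$. Integrating against $px^{p-1}\,dx$ gives
$$\mathbb EM^p\le\frac{\mathbb ED^p}{(1-\beta)\beta^p}.$$
With $\beta=p/(p+1)$, this reads $p\|M\|_p\le(p+1)^{1+1/p}\|D\|_p$.

Lemma 4 also gives $M\le\max_i\mathbb E[D\mid\mathcal F_i]$. For $p>1$, Doob's maximal inequality therefore yields $\|M\|_p\le\frac p{p-1}\|D\|_p$.

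Hence $p\|M\|_p\le\kappa_p\|D\|_p$, and Lemma 5 proves the bound in Theorem 2(b). For $1\le p\le2$ we have $(p+1)^{1/p}\le2$, so $\kappa_p\le2(p+1)\le p+4$. For $p\ge2$ we have $\kappa_p\le p+1+\frac1{p-1}\le p+2$. ∎

### 4.4 Lower bound

Fix an integer $N\ge1$. Let the state of each item be a number in $[0,1]$, and let $r(\psi)$ be $Q$ times the product of the observed states. Then $f=Q-r$ is monotone and submodular for every assignment of states. Use the following independent items:

* $N$ items with deterministic state $e^{-L/N}$ and cost $1-e^{-L/N}$, omitted if $L=0$;
* $N^2$ items of cost $1/N$, each with state $0$ with probability $1/N$ and state $1$ otherwise;
* one item of cost $1$ with deterministic state $0$.

The smallest nonzero residual is $Qe^{-L}$. Selecting only the last item gives $D=1$.

At any uncovered $\psi$, every unselected item has price $1/r(\psi)$. So selecting the items in the order listed is greedy. As $N\to\infty$, its cost converges in distribution to $L+\xi$, where $\xi$ is exponential with mean $1$. By Fatou's lemma, $\liminf_N\|C\|_p\ge\|L+\xi\|_p$. Finally,
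$$\|L+\xi\|_p\ge L+1,\qquad\|L+\xi\|_p\ge(L+p)\Pr[\xi\ge p]^{1/p}=\frac{L+p}{e}.$$
This proves Theorem 2(c). ∎

## 5. Proof of Theorem 3

### 5.1 Upper bound

This is a slight sharpening of the bound in [DHK, HK]. We include it to identify the exact ratio.

Let $A$ be the set of items selected by $\pi$, and let $\Psi_t$ be as in Section 3.1. Monotonicity and submodularity for the realized states give
$$r(\Psi_t)\le\sum_{a\in A}\bigl(f(\Psi_t+a)-f(\Psi_t)\bigr).$$
If $a\notin\operatorname{dom}\psi$, the event $\{\Psi_t=\psi,\ a\in A\}$ is determined by the states of the items other than $a$. By independence,
$$\mathbb E\,r(\Psi_t)\le\mathbb E\sum_{a\in A}\Delta(a\mid\Psi_t).\tag{11}$$

Fix $a$ and write $\Delta(a\mid\Psi_t)=\sum_o\mu_od_o(t)$. The sum is over the states $o$ with $\mu_o=\Pr[\Phi_a=o]>0$. Here $d_o(t)\in\{0,\dots,R\}$ is the gain from adding $a$ in state $o$ to $\Psi_t$, taken to be $0$ if $a\in\operatorname{dom}\Psi_t$.

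Since $\Delta(a\mid\Psi_t)\le c_a/t$, the inequality $d_o(t)\ge i$ forces $t\le c_a/(i\mu_o)$. Hence, for every value of $\Phi$,
$$\int_0^\infty\Delta(a\mid\Psi_t)\,dt\le\sum_o\mu_o\sum_{i=1}^R\frac{c_a}{i\mu_o}\le kH(R)\,c_a .$$
Together with (3) and (11), this gives $\mathbb EC\le\alpha kH(R)\,\mathbb ED$.

### 5.2 Lower bound

In Stochastic Set Cover, the state of an item determines a subset of a ground set, and $f$ counts the covered elements. Our construction is a stochastic version of the classical harmonic example for weighted Set Cover [C].

Choose positive integers $N_1\le\dots\le N_k$. Put $N=\sum_jN_j$ and $\mu_j=N_j/N$. The ground set consists of $N$ disjoint *blocks* of $R$ elements each, so $Q=RN$. Exactly $N_j$ blocks have *type* $j$. The $i$-th element of a block of type $j$ has *class* $(j,i)$. Define
$$w_{j,i}=R\sum_{l<j}\mu_l+i\mu_j .$$
These numbers strictly increase in the lexicographic order on classes. There are two kinds of items, all independent.

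* Each element of class $(j,i)$ has a deterministic *singleton* item that covers only that element and costs $1/w_{j,i}$.
* For each tuple $(B_1,\dots,B_k)$ of blocks, with $B_j$ of type $j$, there are $N$ copies of a *lottery* of cost $1$. A lottery is in state $j$ with probability $\mu_j$, and then covers $B_j$.

Every item has at most $k$ states and covers at most $R$ elements.

**The greedy cost.** Suppose that $(j,i)$ is the largest class with an uncovered element. Any lottery then covers at most $w_{j,i}$ new elements in expectation, so its price is at least $1/w_{j,i}$. Hence the singleton of an uncovered element of class $(j,i)$ is a greedy choice.

So greedy may buy all the singletons, at total cost
$$K=\sum_jN_j\gamma_j=N\Lambda,\qquad\text{where}\quad\gamma_j=\sum_{i=1}^R\frac1{w_{j,i}},\quad\Lambda=\sum_{j=1}^k\sum_{i=1}^R\frac{\mu_j}{w_{j,i}}.$$
Multiplying all singleton costs by $1-\varepsilon$ forces this behavior under every tie-breaking rule, at an arbitrarily small loss in the ratio.

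**A better policy.** Let $\pi$ first select $N$ lotteries. Each time, it uses an unselected copy whose tuple contains an uncovered block of every type that still has one. It then finishes with singletons.

The number of selected lotteries in state $j$ is binomial, with mean $N_j$ and variance at most $N_j$. Each of them covers a new block of type $j$, unless none remains. So the expected number of blocks of type $j$ left after the lotteries is at most $\sqrt{N_j}$. Each such block costs $\gamma_j$ to finish. Therefore
$$\mathbb ED\le N+\sum_j\sqrt{N_j}\,\gamma_j\le K\Bigl(\frac1\Lambda+\frac1{\sqrt{N_1}}\Bigr),$$
and hence
$$\frac K{\mathbb ED}\ge\Lambda-\frac{\Lambda^2}{\sqrt{N_1}}.\tag{12}$$

**Choice of parameters.** For fixed $k$ and $R$, take $N_j=b^j$ and let the integer $b$ tend to infinity. Then $\mu_j/w_{j,i}\to1/i$, so the right side of (12) tends to $kH(R)$.

For the last claim of the theorem, take $R=1$ and $N_1=\dots=N_k=\lceil H(k)^4\rceil$. Then $\Lambda=H(k)$ and $Q=k\lceil H(k)^4\rceil$. By (12), the ratio is at least $H(k)-1=\ln Q-O(\ln\ln Q)$. ∎

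## 6. Two consequences of Theorem 1

**The original formulation of Golovin and Krause.** In [GK11], the utility $\hat f(A,\varphi)\ge0$ of an item set $A$ may depend on the whole state vector $\varphi$. Their covering theorem assumes adaptive submodularity and strong adaptive monotonicity. It also assumes that the full item set has utility $Q$, and that $\hat f>Q-\eta$ implies $\hat f=Q$. A policy stops when the utility is $Q$ for every state vector consistent with its observations.

Put $f(\psi)=\mathbb E[\hat f(\operatorname{dom}\psi,\Phi)\mid\psi]$. This preserves the expected marginals and the stopping rule. Strong adaptive monotonicity says exactly that $f$ is monotone.

An instance is *self-certifying* if the observations determine whether the utility is $Q$. In that case every nonzero residual of $f$ is at least $\eta$. In general it is at least $\delta\eta$, where $\delta$ is the least positive probability of a state vector. Theorem 1 gives the respective ratios
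$$\alpha\Bigl(\ln\frac Q\eta+e\Bigr)\qquad\text{and}\qquad\alpha\Bigl(\ln\frac Q{\delta\eta}+e\Bigr).$$
These are the two bounds claimed in [GK11], with $1$ replaced by $e$.

**Generalized binary search.** An unknown hypothesis is drawn from a finite set with prior $\mu$, whose least mass is $\mu_{\min}>0$. It must be identified using tests that together distinguish all hypotheses. The tests have arbitrary positive costs and any finite number of outcomes. Generalized binary search selects the test that eliminates the most prior mass in expectation per unit cost. We use the utility of [GK11], in the following form.

For a nonzero vector $z\ge0$ with sum $P$, let $u(z)=P-\sum_jz_j^2/P$. Then $\partial u/\partial z_j\ge(1-z_j/P)^2\ge0$. Let $r(\psi)$ be $u$ applied to the prior masses of the hypotheses consistent with $\psi$. This residual is at most $1$ and is nonincreasing. It is zero when one hypothesis remains, and otherwise it is at least $u(\mu_{\min},\mu_{\min})=\mu_{\min}$.

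Let $P_o$ be the mass of the consistent hypotheses on which test $a$ has outcome $o$, and let $P=\sum_oP_o$. Direct substitution gives
$$\Delta(a\mid\psi)=P-\sum_oP_o^2/P=u\bigl((P_o)_o\bigr).$$
This is the expected eliminated mass, and it is nonincreasing as $\psi$ grows. By Theorem 1, generalized binary search is a $(\ln(1/\mu_{\min})+e)$-approximation for expected cost.

## 7. What remains open

For correlated states, the worst-case expected-cost ratio of greedy lies between $L+1$ and $L+e$ for every $L$. We determine it exactly only at $L=0$.

For independent states and $p>1$, the worst-case $p$-norm ratio lies between $\|L+\xi\|_p$ and $L+p$, where $\xi$ is exponential with mean $1$.

Theorem 3 concerns greedy. It does not rule out a different algorithm whose ratio depends only on $R$.

## References

[ACN] H. Al-Thani, Y. Cui and V. Nagarajan. Minimum cost adaptive submodular cover. arXiv:2208.08351. A journal version that also includes the lower bound of [HN] appears in *Mathematics of Operations Research*, doi:10.1287/moor.2024.0548.

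[C] V. Chvátal. A greedy heuristic for the set-covering problem. *Mathematics of Operations Research* 4(3):233–235, 1979.

[DHK] A. Deshpande, L. Hellerstein and D. Kletenik. Approximation algorithms for stochastic submodular set cover with applications to Boolean function evaluation and min-knapsack. *ACM Transactions on Algorithms* 12(3):42, 2016.

[DS] I. Dinur and D. Steurer. Analytical approach to parallel repetition. *STOC*, 624–633, 2014.

[EKM] H. Esfandiari, A. Karbasi and V. Mirrokni. Adaptivity in adaptive submodularity. *COLT*, 2021. arXiv:1911.03620.

[G] A. M. Garsia. *Martingale Inequalities: Seminar Notes on Recent Progress.* Benjamin, 1973.

[GK11] D. Golovin and A. Krause. Adaptive submodularity: Theory and applications in active learning and stochastic optimization. *JAIR* 42:427–486, 2011.

[HK] L. Hellerstein and D. Kletenik. Revisiting the approximation bound for stochastic submodular cover. *JAIR* 63:265–279, 2018.

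[HKP] L. Hellerstein, D. Kletenik and S. Parthasarathy. A tight bound for stochastic submodular cover. *JAIR* 71:347–370, 2021. arXiv:2102.01149.

[HN] B. Harris and V. Nagarajan. Lower bound on the greedy approximation ratio for adaptive submodular cover. arXiv:2405.14995, 2024.

[INZ] S. Im, V. Nagarajan and R. van der Zwaan. Minimum latency submodular cover. *ACM Transactions on Algorithms* 13(1):13, 2016.

[NS] F. Nan and V. Saligrama. Comments on the proof of adaptive submodular function minimization. arXiv:1705.03771, 2017.

[P] S. Parthasarathy. Adaptive greedy algorithms for stochastic set cover problems. arXiv:1803.07639, 2018.
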